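\documentclass[a4paper,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\M{\mathcal M}
\def\FF{\mathfrak F}
\def\eps{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Microlocal analysis in Denjoy-Carleman classes by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short and elementary proofs are given for the three main results of F\"urd\"os on the wavefront set in regular, possibly quasianalytic, Denjoy-Carleman classes: its invariance under ultradifferentiable mappings, Bony's theorem for generalized FBI transforms, and microlocal elliptic regularity on vector bundles. All three rest on one estimate for the multiplication by an ultradifferentiable function. The argument also removes the assumption of moderate growth from the elliptic regularity theorem.
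\end{abstract}
\keywords{ultradifferentiable wavefront set, Denjoy-Carleman classes, Bony's theorem, elliptic regularity}
\subjclass[2020]{35A18; 26E10; 35A22}
\maketitle

\section{Introduction}

The purpose of this note is to simplify the geometric theory of the ultradifferentiable wavefront set $\WF_\M u$. This set was introduced by H\"ormander \cite{Ho71}, who showed that it behaves well with respect to real-analytic mappings and operators with real-analytic coefficients. F\"urd\"os \cite{Fu} proved three theorems which complete the picture for regular weight sequences $\M$. First, $\WF_\M u$ transforms correctly under mappings that are only of class $\{\M\}$. Second, it can be described by boundary values of almost analytic functions and by the FBI transforms of Berhanu-Hounie \cite{BH}; this extends a theorem of Bony \cite{Bo}, see also Hoepfner-Medrado \cite{HM} for non-quasianalytic classes. Third, if $\M$ has moderate growth, then $\WF_\M u\subseteq\WF_\M Pu\cup\Char P$ for systems $P$ with coefficients of class $\{\M\}$.

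In \cite{Fu} the first two results are derived from Dyn'kin's extension theorem \cite{Dy} and H\"ormander's decomposition theorems \cite[8.4.13, 8.4.15]{Ho}. The second needs in addition the analyticity of the remainder terms in the FBI inversion formula. The third is obtained, as in Albanese-Jornet-Oliaro \cite{AJO}, from a truncated parametrix whose terms are expanded and counted. F\"urd\"os-Nenning-Rainer-Schindl \cite{FNRS} carry the same methods over to weight matrices.

None of these tools is needed. In section \ref{sec:DC} we observe that multiplication and division by a function of class $\{\M\}$ are bounded in a suitably scaled $C^k$-norm, \emph{uniformly in $k$}. Hence one can integrate by parts $k$ times without expanding anything. In section \ref{sec:WF} this gives an estimate for a distribution applied to oscillating test functions.

The three theorems are then deduced from that estimate, independently of each other. Invariance follows in section \ref{sec:Inv} without leaving the real domain. For Bony's theorem, in section \ref{sec:Bony}, we use an inversion formula that has no remainder terms. In section \ref{sec:elliptic} the parametrix is replaced by a linear recursion, and moderate growth becomes unnecessary. Apart from basic distribution theory, the only result quoted is the existence of the pullback in the smooth category.

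Several ingredients are classical. Norms scaled like ours go back to M\'etivier and are used in Denjoy-Carleman classes by Cordaro-F\"urd\"os \cite{CF}. The splitting in Proposition \ref{Test} is modelled on the proofs of \cite[Theorem 8.2.4 and Lemma 8.4.4]{Ho}. Other borrowed ideas are credited where they occur.

\section{Denjoy-Carleman classes}\label{sec:DC}

Let $\M=(M_k)_{k\in\N_0}$ be a sequence of positive numbers and put $m_k=M_k/k!$. We always assume that $\M$ is \emph{regular}, that is,
\begin{equation*}
m_0=m_1=1,\qquad m_{k+1}\leq C^km_k,\qquad m_k^2\leq m_{k-1}m_{k+1},\qquad m_k^{1/k}\to\infty .
\end{equation*}
Here and below $C\geq1$ and $c>0$ are constants that may change from line to line. The sequence $m_k^{1/k}$ is increasing, and so is the sequence given by $L_0=1$ and $L_k=k\,m_k^{1/k}\geq k$. Since $k!\leq k^k\leq e^kk!$, we have
\begin{equation}\label{L}
k^jm_j\leq L_k^j\quad(j\leq k),\qquad M_k\leq L_k^k,\qquad L_{k+j}^{k+j}\leq C_j^{k+1}M_k\quad(j\in\N_0).
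\end{equation}

Let $K$ be a closed ball. We call a family of scalar or matrix valued functions, smooth near $K$, \emph{$\M$-bounded} on $K$ if there is $H\geq 1$ such that each member $b$ satisfies
\begin{equation}\label{bounded}
\lvert\partial^\beta b(x)\rvert\leq H^{\lvert\beta\rvert+1}M_{\lvert\beta\rvert},\qquad x\in K,\ \beta\in\N_0^n.
\end{equation}
A function is \emph{of class $\{\M\}$} if it satisfies such an estimate on each closed ball in its domain. Sums, products and first derivatives of $\M$-bounded families are $\M$-bounded, because $m_jm_k\leq m_{j+k}$ and $m_{k+1}\leq C^km_k$. Polynomials of bounded degree with bounded coefficients form an $\M$-bounded family.

Let $\D(K)$ be the space of scalar or vector valued test functions supported in $K$. For $k\in\N_0$ and $r\geq1$ we put
\begin{equation*}
\lVert a\rVert_{k,r}=\max_{\lvert\alpha\rvert\leq k}r^{-\lvert\alpha\rvert}\sup\lvert\partial^\alpha a\rvert,
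\qquad\text{so that}\qquad \lVert\partial_ja\rVert_{k-1,r}\leq r\lVert a\rVert_{k,r}.
\end{equation*}

\begin{Lem}\label{Mult}
Suppose that $b$ satisfies \eqref{bounded} and that $r\geq4H^3L_k$. Then $\lVert ba\rVert_{k,r}\leq2H\lVert a\rVert_{k,r}$ for $a\in\D(K)$. If $b$ is invertible with $\lvert b^{-1}\rvert\leq H$ on $K$, then also $\lVert b^{-1}a\rVert_{k,r}\leq2H\lVert a\rVert_{k,r}$.
\end{Lem}
\begin{proof}
For $\lvert\alpha\rvert\leq k$ we have $\sum_{\lvert\beta\rvert=j}\binom{\alpha}{\beta}=\binom{\lvert\alpha\rvert}{j}\leq k^j/j!$. The Leibniz rule and \eqref{L} therefore give
\begin{equation*}
r^{-\lvert\alpha\rvert}\bigl\lvert\partial^\alpha(ba)-b\,\partial^\alpha a\bigr\rvert
\leq H\sum_{j\geq1}\Bigl(\frac{HL_k}{r}\Bigr)^j\lVert a\rVert_{k,r}\leq\frac1{2H}\lVert a\rVert_{k,r}.
\end{equation*}
This proves the first claim. If $\lvert b^{-1}\rvert\leq H$, it also shows that $\lVert a\rVert_{k,r}\leq H\lVert ba\rVert_{k,r}+\frac12\lVert a\rVert_{k,r}$, and it remains to replace $a$ by $b^{-1}a$.
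\end{proof}

\begin{Lem}\label{Phase}
Consider a family of pairs $(\phi,\tau)$, where $\tau>0$ and $\phi$ is smooth near $K$. Suppose that $\imag\phi\geq0$ and $\lvert\nabla\phi\rvert\geq c\tau$ on $K$, and that the functions $\nabla\phi/\tau$ are $\M$-bounded on $K$. Then there are constants $A,C$ such that for all these pairs
\begin{equation*}
\Bigl\lvert\int ae^{i\phi}\,dx\Bigr\rvert\leq C\Bigl(\frac{Cr}{\tau}\Bigr)^k\lVert a\rVert_{k,r},
\qquad a\in\D(K),\ k\in\N_0,\ r\geq AL_k.
\end{equation*}
\end{Lem}
\begin{proof}
Put $g=\nabla\phi/\tau$ and $Ta=\dv(\lvert g\rvert^{-2}\bar ga)$. Integration by parts gives $\int ae^{i\phi}\,dx=(i/\tau)^k\int(T^ka)e^{i\phi}\,dx$. By Lemma \ref{Mult}, applied to $\bar g$ and $\lvert g\rvert^2$, we have $\lVert Ta\rVert_{j-1,r}\leq Cr\lVert a\rVert_{j,r}$ for $1\leq j\leq k$. Hence $\lvert T^ka\rvert\leq(Cr)^k\lVert a\rVert_{k,r}$.
\end{proof}

\section{The ultradifferentiable wavefront set}\label{sec:WF}

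From now on $\Omega\subseteq\R^n$ is open, and cones are subsets of $\R^n\setminus\{0\}$.

\begin{Def}[H\"ormander \cite{Ho71}]\label{DefWF}
Let $u\in\D'(\Omega)$. A point $(x_0,\xi_0)\in T^*\Omega\setminus\{0\}$ lies outside $\WF_\M u$ if there are an open cone $V\ni\xi_0$ and a bounded sequence $(u_N)_N\subseteq\E'(\Omega)$, equal to $u$ on a fixed neighbourhood of $x_0$, such that
\begin{equation}\label{WF}
\lvert\xi\rvert^N\lvert\hat u_N(\xi)\rvert\leq C^{N+1}M_N,\qquad\xi\in V,\ N\in\N_0.
\end{equation}
\end{Def}

By the Banach-Steinhaus theorem a bounded sequence in $\E'$ satisfies $\lvert\hat u_N(\xi)\rvert\leq C(1+\lvert\xi\rvert)^\mu$ with $C$ and $\mu$ independent of $N$.

We recall the cutoff functions of Ehrenpreis. Fix $\rho\geq0$ in $\D(\R^n)$ with integral $1$ and support in the unit ball, and write $\rho_\eps=\eps^{-n}\rho(\cdot/\eps)$. If $K$ has centre $x_0$ and radius $4\delta$, choose a test function $0\leq\chi\leq1$ that equals $1$ for $\lvert x-x_0\rvert\leq2\delta$ and $0$ for $\lvert x-x_0\rvert\geq3\delta$. The \emph{cutoffs in $K$} are $\chi_N=\chi*\rho_{\delta/N}*\dots*\rho_{\delta/N}$, with $N$ factors $\rho_{\delta/N}$. They are bounded in $\D(K)$ and equal to $1$ for $\lvert x-x_0\rvert\leq\delta$. Putting at most one derivative on each factor $\rho_{\delta/N}$, we see that
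\begin{equation}\label{cutoff}
\lvert\partial^\alpha\chi_N\rvert\leq(CN)^{\lvert\alpha\rvert}\quad(\lvert\alpha\rvert\leq N).
\end{equation}
Thus if $r=AL_N$ with a large constant $A$, then $\lVert\chi_N\rVert_{N,r}\leq1$ and $r^N\leq(eA)^NM_N$.

Let us call a sequence of functions $f_N$ \emph{negligible} on a cone $\Gamma$ if for some $C$ and $\mu\in\N$
\begin{equation*}
\lvert f_N(\xi)\rvert\leq C^{N+1}M_N\lvert\xi\rvert^{\mu-N},\qquad N\geq\mu,\ \xi\in\Gamma,\ \lvert\xi\rvert\geq CL_N.
\end{equation*}
Both $C$ and $\mu$ may be increased. Note that $(1+\lvert\xi\rvert)^\mu e^{-c\lvert\xi\rvert}$ is negligible, since $e^{-c\lvert\xi\rvert}\leq N!(c\lvert\xi\rvert)^{-N}$.

\begin{Lem}\label{Shift}
If $f_N$ is negligible on $\Gamma$ with constants $C,\mu$ and $\lvert f_N(\xi)\rvert\leq C(1+\lvert\xi\rvert)^\mu$, then
\begin{equation*}
\lvert\xi\rvert^N\lvert f_{N+\mu}(\xi)\rvert\leq C_1^{N+1}M_N,\qquad\xi\in\Gamma,\ N\in\N_0,
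\end{equation*}
where $C_1$ depends only on $C$, $\mu$ and $\M$. In particular, if $\chi_N$ are cutoffs in a ball around $x_0$ and $\widehat{\chi_Nu}$ is negligible on a conic neighbourhood of $\xi_0$, then $(x_0,\xi_0)\notin\WF_\M u$.
\end{Lem}
\begin{proof}
The left-hand side is at most $C^{N+\mu+1}M_{N+\mu}$ if $\lvert\xi\rvert\geq CL_{N+\mu}$, and at most $C(2CL_{N+\mu})^{N+\mu}$ otherwise. Now use \eqref{L}.
\end{proof}

Let $\Omega'\subseteq\R^{n'}$ be open and $F:\Omega'\to\Omega$ smooth. Its set of normals is $N_F=\{(F(x),\eta):{}^tF'(x)\eta=0\}$. We quote \cite[Theorems 8.2.3 and 8.2.4]{Ho}: if the smooth wavefront set $\WF u$ does not meet $N_F$, then the pullback $F^*u\in\D'(\Omega')$ is defined, and it is the limit in $\D'$ of $(u*\rho_\eps)\circ F$ as $\eps\to0$.

\begin{Prop}\label{Test}
Let $F:\Omega'\to\Omega$ be of class $\{\M\}$, let $u\in\D'(\Omega)$ with $\WF u\cap N_F=\emptyset$, and let $K\subseteq\Omega'$ be a closed ball. Let $(u_N)_N\subseteq\E'(\Omega)$ be bounded, equal to $u$ near $F(K)$, and satisfy \eqref{WF} on an open cone $V$. Suppose that $\Gamma$ is a closed cone with
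\begin{equation}\label{transversal}
{}^tF'(x)\eta\notin\Gamma\cup\{0\}\qquad\text{for }x\in K,\ \eta\notin V\cup\{0\}.
\end{equation}
Then for every $\M$-bounded family of functions $w\geq0$ on $K$ there are $A,C,\mu$ such that
\begin{equation}\label{main}
\bigl\lvert\bigl\langle F^*u,ae^{-ix\xi-\lvert\xi\rvert w}\bigr\rangle\bigr\rvert\leq C^{N+1}r^N\lvert\xi\rvert^{\mu-N}\lVert a\rVert_{N,r}
\end{equation}
whenever $a\in\D(K)$, $N\geq\mu$, $r\geq AL_N$, $\xi\in\Gamma$ and $\lvert\xi\rvert\geq1$.
\end{Prop}
\begin{proof}
Put $\phi(x)=F(x)\eta-x\xi+i\lvert\xi\rvert w(x)$ and $I(\eta)=\int ae^{i\phi}\,dx$. By \eqref{transversal}, homogeneity and compactness there is $c>0$ such that on $K$
\begin{equation*}
\lvert\nabla\phi\rvert\geq\lvert{}^tF'(x)\eta-\xi\rvert\geq c(\lvert\xi\rvert+\lvert\eta\rvert)\qquad\text{if }\eta\notin V\text{ or }\lvert\eta\rvert\leq c\lvert\xi\rvert.
\end{equation*}
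For these $\eta$ we apply Lemma \ref{Phase} with $\tau=\lvert\xi\rvert+\lvert\eta\rvert$ and use $\lvert\hat u_N(\eta)\rvert\leq C(1+\lvert\eta\rvert)^{\mu_0}$. For the other $\eta$ we use \eqref{WF} and $\lvert I(\eta)\rvert\leq C\sup\lvert a\rvert$. This gives
\begin{equation*}
\int\lvert\hat u_NI\rvert\,d\eta\leq C^{N+1}\lVert a\rVert_{N,r}\biggl(r^N\!\int(\lvert\xi\rvert+\lvert\eta\rvert)^{\mu_0-N}d\eta+M_N\!\int_{\lvert\eta\rvert>c\lvert\xi\rvert}\lvert\eta\rvert^{-N}d\eta\biggr).
\end{equation*}
Since $M_N\leq r^N$, this is bounded by the right-hand side of \eqref{main} with $\mu=\mu_0+n+1$. Finally, the pairing in \eqref{main} equals $(2\pi)^{-n}\int\hat u_NI\,d\eta$. Indeed, this is Fourier's inversion formula when $u$ and $u_N$ are convolved with $\rho_\eps$, and we may let $\eps\to0$ by dominated convergence.
\end{proof}

For $F=\id$ condition \eqref{transversal} says that $\Gamma\subseteq V$. Hence we obtain

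\begin{Cor}\label{TestId}
If $(x_0,\xi_0)\notin\WF_\M u$, then \eqref{main} holds with $u$ in place of $F^*u$ for some closed conic neighbourhood $\Gamma$ of $\xi_0$ and all small balls $K$ around $x_0$. In particular $\widehat{\chi_Nu}$ is negligible on $\Gamma$ for the cutoffs in $K$.
\end{Cor}

Keeping $a$ fixed in this corollary, we see that $\WF u\subseteq\WF_\M u$. Taking $a=b\chi_N$ and using Lemmas \ref{Mult} and \ref{Shift}, we see that $\WF_\M(bu)\subseteq\WF_\M u$ if $b$ is of class $\{\M\}$.

\section{Invariance under ultradifferentiable mappings}\label{sec:Inv}

The following is \cite[Theorem 4.7]{Fu}.

\begin{Thm}\label{Pullback}
Let $F:\Omega'\to\Omega$ be of class $\{\M\}$ and $u\in\D'(\Omega)$ with $\WF_\M u\cap N_F=\emptyset$. Then $F^*u$ is defined and
\begin{equation*}
\WF_\M(F^*u)\subseteq F^*(\WF_\M u)=\bigl\{(x,{}^tF'(x)\eta):(F(x),\eta)\in\WF_\M u\bigr\}.
\end{equation*}
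\end{Thm}
\begin{proof}
The pullback exists because $\WF u\subseteq\WF_\M u$. Let $(x_0,\xi_0)\notin F^*(\WF_\M u)$ with $\xi_0\neq0$. The closed cone
\begin{equation*}
Z=\bigl\{\eta\neq0:{}^tF'(x_0)\eta\in[0,\infty)\,\xi_0\bigr\}
\end{equation*}
does not meet the fibre of $\WF_\M u$ over $F(x_0)$. Cover $Z$ by the interiors of finitely many of the cones provided by Corollary \ref{TestId}, and let $V$ be the union of these interiors. If $\chi'_N$ are the cutoffs in a small ball around $F(x_0)$, then $\widehat{\chi_N'u}$ is negligible on $V$. By Lemma \ref{Shift} the sequence $u_N=\chi'_{N+\mu}u$ satisfies \eqref{WF} on $V$ for some $\mu$.

The unit vectors outside $V$ form a compact set disjoint from $Z$. Therefore \eqref{transversal} holds for a small ball $K$ around $x_0$ and a small closed conic neighbourhood $\Gamma$ of $\xi_0$, and we may assume that all $u_N$ equal $u$ near $F(K)$. Now \eqref{main}, with $w=0$, $r=AL_N$ and the cutoffs $a=\chi_N$ in $K$, shows that $\widehat{\chi_NF^*u}$ is negligible on $\Gamma$. Hence $(x_0,\xi_0)\notin\WF_\M(F^*u)$.
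\end{proof}

\begin{Rem}\label{Manifold}
If $F$ and $F^{-1}$ are both of class $\{\M\}$, the inclusion is an equality. Multiplication by functions of class $\{\M\}$ does not enlarge $\WF_\M$. So $\WF_\M u$ is well defined for a distributional section $u$ of a vector bundle of class $\{\M\}$: in a local trivialization it is the union of the wavefront sets of the components.
\end{Rem}

\section{Bony's theorem}\label{sec:Bony}

Put $h_\M(t)=\inf_km_kt^k$ and $\omega_\M(t)=\sup_k\log(t^k/M_k)$. Let $U\subseteq\R^n$ be open, $\Lambda$ an open convex cone and $\Lambda^\delta=\{y\in\Lambda:\lvert y\rvert<\delta\}$. A smooth function $F$ on $U+i\Lambda^\delta$ is \emph{$\M$-almost analytic and of slow growth} if
\begin{equation}\label{almost}
\lvert\bar\partial F(x+iy)\rvert\leq Ch_\M(C\lvert y\rvert),\qquad\lvert F(x+iy)\rvert\leq C\lvert y\rvert^{-\mu}
\end{equation}
for $x$ in any compact subset of $U$ and small $y$ in any closed subcone of $\Lambda$, with constants depending on these sets. We write $u=b_\Lambda F$ if $F(\cdot+iy)\to u$ in $\D'(U)$ as $y\to0$ within such subcones.

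Let $p$ be a real homogeneous polynomial of degree $2\kappa\geq2$ that is positive on $\R^n\setminus\{0\}$, and let $c_p^{-1}=\int e^{-p}\,dx$. The generalized FBI transform \cite{BH} of $v\in\E'(\R^n)$ is
\begin{equation*}
\FF v(t,\xi)=c_p\bigl\langle v(x),e^{i\xi(t-x)-\lvert\xi\rvert p(t-x)}\bigr\rangle .
\end{equation*}
We shall prove \cite[Theorems 5.1 and 5.2]{Fu}:

\begin{Thm}\label{Bony}
For $u\in\D'(\Omega)$ and $(x_0,\xi_0)\in T^*\Omega\setminus\{0\}$ the following are equivalent.
\begin{enumerate}
\item $(x_0,\xi_0)\notin\WF_\M u$.
\item On a neighbourhood $U$ of $x_0$ the distribution $u$ is a finite sum $\sum_jb_{\Lambda_j}F_j$, where the $\Lambda_j$ are open convex cones with $\xi_0\Lambda_j<0$ and the $F_j$ are $\M$-almost analytic and of slow growth on $U+i\Lambda_j^\delta$.
\item There are $\psi\in\D(\Omega)$ equal to $1$ near $x_0$, a neighbourhood $W$ of $x_0$, an open cone $\Gamma\ni\xi_0$ and $\gamma>0$ such that $e^{\omega_\M(\gamma\lvert\xi\rvert)}\FF(\psi u)(t,\xi)$ is bounded on $W\times\Gamma$.
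\end{enumerate}
\end{Thm}

By the definition of $\omega_\M$, the bound in (3) holds for some $\gamma$ if and only if for some $C$
\begin{equation}\label{FBI}
\lvert\xi\rvert^N\lvert\FF(\psi u)(t,\xi)\rvert\leq C^{N+1}M_N,\qquad(t,\xi)\in W\times\Gamma,\ N\in\N_0.
\end{equation}

We need two lemmas. The first is a weak form of Dyn'kin's theorem \cite{Dy}, for which Borel's series suffices if it is cut off at Dyn'kin's optimal index.

\begin{Lem}\label{Extension}
Let $f$ be of class $\{\M\}$ near a closed ball with interior $U$. There is a smooth function $F(x+iy)$, defined for $x\in U$ and small $y\neq0$, such that $\lvert F(x+iy)-f(x)\rvert\leq C\lvert y\rvert$ and $\lvert\bar\partial F(x+iy)\rvert\leq Ch_\M(C\lvert y\rvert)$.
\end{Lem}
\begin{proof}
Put $\nu_0=1$ and $\nu_k=m_k/m_{k-1}$. These numbers increase to $\infty$, and $\nu_k\leq C^k$. With $T_k=(iy\cdot\nabla_x)^k/k!$ we can therefore choose $H$ so that
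\begin{equation*}
\nu_k\lvert T_kf\rvert+\lvert T_k\partial_jf\rvert\leq C2^{-k}m_k(s/2)^k,\qquad\text{where }s=H\lvert y\rvert.
\end{equation*}
Let $\theta$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $0<s<1$ we define the locally finite sum $F=\sum_k\theta_kT_kf$ with $\theta_k=\theta(\nu_ks)$. If $\nu_ks\leq2$, then $m_k(s/2)^k\leq m_l(s/2)^l$ for all $l\leq k$. Taking $l=1$ gives $\lvert F-f\rvert\leq Cs$. Next, $2\bar\partial_jT_kf=T_k\partial_jf-T_{k-1}\partial_jf$ with $T_{-1}=0$, and so
\begin{equation*}
2\bar\partial_jF=\sum_k\bigl((\theta_k-\theta_{k+1})T_k\partial_jf+i(\partial_{y_j}\theta_k)T_kf\bigr),\qquad\lvert\partial_{y_j}\theta_k\rvert\leq C\nu_k.
\end{equation*}
The $k$-th term vanishes unless $\nu_ks\leq2$ and $\nu_{k+1}s\geq1$. The latter gives $m_ks^k\leq m_ls^l$ for $l\geq k$. Together they give $m_k(s/2)^k\leq h_\M(s)$, whence $\lvert\bar\partial_jF\rvert\leq Ch_\M(s)\sum2^{-k}$.
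\end{proof}

For $p(x)=\lvert x\rvert^2$ the second lemma is the classical inversion formula associated with Lebeau, cf.\ \cite[section 9.6]{Ho}. Put $q=\nabla p/2\kappa$, so that $x\cdot q(x)=p(x)$, and
\begin{equation*}
e_s(x,\xi)=e^{ix\xi-s\lvert\xi\rvert p(x)},\qquad E_s(x,\xi)=\Bigl(1+is\,q(x)\cdot\frac{\xi}{\lvert\xi\rvert}\Bigr)e_s(x,\xi).
\end{equation*}

\begin{Lem}\label{Inversion}
For $\Phi\in\D(\R^n)$ we have $(2\pi)^n\Phi(0)=\int\bigl(\int E_1(x,\xi)\Phi(x)\,dx\bigr)d\xi$, and the inner integral is rapidly decreasing in $\xi$.
\end{Lem}
\begin{proof}
We have $\partial_sE_s=\dv_\xi(i\lvert\xi\rvert qe_s)$, since both sides equal $i(q\cdot\xi/\lvert\xi\rvert)e_s-\lvert\xi\rvert pE_s$. After multiplication by $\Phi$ and integration in $x$, all terms are rapidly decreasing in $\xi$, uniformly for $0\leq s\leq1$, by Lemma \ref{Phase}. By the divergence theorem $\iint E_s\Phi\,dx\,d\xi$ is independent of $s$. For $s=0$ it equals $(2\pi)^n\Phi(0)$.
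\end{proof}

\begin{proof}[Proof of Theorem \ref{Bony}]
$(1)\Rightarrow(3)$. Let $\psi\in\D(\Omega)$ be $1$ near $x_0$. Take $K$ and $\Gamma$ from Corollary \ref{TestId}, with $\psi=1$ on $K$, and write $\psi u=\chi_Nu+(\psi-\chi_N)u$. Let $t$ be close to $x_0$. By \eqref{main} with $w=p(t-\cdot)$, the sequence $\FF(\chi_Nu)(t,\cdot)$ is negligible on $\Gamma$. The distributions $(\psi-\chi_N)u$ are bounded in $\E'$, and $p(t-x)\geq c$ on their supports, so their transforms are $O((1+\lvert\xi\rvert)^\mu e^{-c\lvert\xi\rvert})$. Thus the constant sequence $\FF(\psi u)(t,\cdot)$ is negligible on $\Gamma$ and polynomially bounded, uniformly in $t$. Lemma \ref{Shift} gives \eqref{FBI}.

\smallskip
$(3)\Rightarrow(2)$. Put $v=\psi u$ and $G(z,\xi)=(2\pi)^{-n}\langle v,E_1(z-\cdot,\xi)\rangle$, which is entire in $z$. For $\varphi\in\D(\R^n)$ and $y\in\R^n$ we have
\begin{equation}\label{G}
\int G(t+iy,\xi)\varphi(t)\,dt=(2\pi)^{-n}\int E_1(x+iy,\xi)\Phi(x)\,dx,\qquad\Phi(x)=\langle v,\varphi(x+\cdot)\rangle.
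\end{equation}
By Lemma \ref{Phase}, integration of \eqref{G} with $y=0$ over $\xi$ in a Borel cone $Z$ defines a distribution $v_Z$. By Lemma \ref{Inversion}, the integral over all $\xi$ gives $v$.

We may assume $\lvert\xi_0\rvert=1$. If $\eta\notin\Gamma$ is a unit vector, then $y=\eta-\xi_0$ satisfies $y\eta>0>y\xi_0$. By compactness we can therefore split the complement of $\Gamma$ into finitely many disjoint Borel cones $Z_j$ and find open convex cones $\Lambda_j$ such that $\xi_0\Lambda_j<0$ and $y\xi\geq c\lvert y\rvert\lvert\xi\rvert$ on $\Lambda_j\times Z_j$. Then $v=v_\Gamma+\sum_jv_{Z_j}$.

\emph{The terms $v_{Z_j}$.} The exponential in $E_1(x+iy,\xi)$ is $e^{i\phi}$ with $\phi(x)=(x+iy)\xi+i\lvert\xi\rvert p(x+iy)$. As $p$ is real, $\real p(x+iy)\geq-C\lvert y\rvert^2$ and $\lvert\imag\nabla p(x+iy)\rvert\leq C\lvert y\rvert$ for bounded $x,y$. Hence for bounded $x$, $\xi\in Z_j$ and small $y\in\Lambda_j$,
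\begin{equation*}
\imag\phi\geq c\lvert y\rvert\lvert\xi\rvert,\qquad\lvert\nabla\phi\rvert\geq\lvert\xi\rvert/2.
\end{equation*}
The first inequality gives $\lvert G(t+iy,\xi)\rvert\leq C(1+\lvert\xi\rvert)^\mu e^{-c\lvert y\rvert\lvert\xi\rvert}$ for $t$ in a bounded neighbourhood $U$ of $x_0$. So $F_j(z)=\int_{Z_j}G(z,\xi)\,d\xi$ is holomorphic and of slow growth on $U+i\Lambda_j^\delta$. By Lemma \ref{Phase}, \eqref{G} is $O((1+\lvert\xi\rvert)^{-n-1})$ uniformly in $y$. Dominated convergence shows that $v_{Z_j}=b_{\Lambda_j}F_j$ on $U$.

\emph{The term $v_\Gamma$.} Let $\chi_N$ be the cutoffs in a ball $K\subseteq W$ around $x_0$. Let $N$ be large, $r=AL_N$ and $\lvert\zeta\rvert\geq r$. We have $\widehat{\chi_Nv_\Gamma}(\zeta)=\int_\Gamma J(\xi)\,d\xi$, where $J(\xi)$ denotes \eqref{G} with $y=0$ and $\varphi(t)=\chi_N(t)e^{-it\zeta}$.

Suppose first that $\lvert\xi\rvert\geq\lvert\zeta\rvert/2$. From $\xi\cdot\nabla_xe_1=i\lvert\xi\rvert^2(1+2\kappa i\,q\cdot\xi/\lvert\xi\rvert)e_1$ we get
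\begin{equation*}
(2\pi)^nc_p\,G=\Bigl(1-\frac1{2\kappa}\Bigr)\FF v+\frac{\xi\cdot\nabla_t\FF v}{2\kappa i\lvert\xi\rvert^2}.
\end{equation*}
We integrate by parts once in $t$. Since $\lvert\nabla\varphi\rvert\leq C\lvert\xi\rvert$, \eqref{FBI} yields $\lvert J(\xi)\rvert\leq C^{N+1}M_N\lvert\xi\rvert^{-N}$.

If $\lvert\xi\rvert\leq\lvert\zeta\rvert/2$, we use the right-hand side of \eqref{G}. Here $\Phi(x)=e^{-ix\zeta}a(x)$, where $a(x)=\langle v(x'),\chi_N(x+x')e^{-ix'\zeta}\rangle$ is supported in a fixed ball. If $\mu$ is the order of $v$, then $\lVert a\rVert_{N-\mu,r}\leq C\lvert\zeta\rvert^\mu$ by \eqref{cutoff}. We absorb the polynomial factor of $E_1$ by Lemma \ref{Mult}, and apply Lemma \ref{Phase} with $\phi=x(\xi-\zeta)+i\lvert\xi\rvert p(x)$ and $\tau=\lvert\zeta\rvert$. This gives $\lvert J(\xi)\rvert\leq C^{N+1}r^N\lvert\zeta\rvert^{2\mu-N}$.

Integrating both bounds in $\xi$, we find that $\widehat{\chi_Nv_\Gamma}$ is negligible in all directions. By Lemma \ref{Shift}, $v_\Gamma$ agrees near $x_0$ with a bounded sequence $(u_N)_N\subseteq\E'$ that satisfies \eqref{WF} on $\R^n\setminus\{0\}$. Fourier's inversion formula with $N=\lvert\alpha\rvert+n+1$ and \eqref{L} give $\lvert\partial^\alpha u_N\rvert\leq C^{\lvert\alpha\rvert+1}M_{\lvert\alpha\rvert}$. So $v_\Gamma$ is of class $\{\M\}$ near $x_0$. By Lemma \ref{Extension} it is a boundary value of the required kind from the cone $\{y:y\xi_0<0\}$.

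\smallskip
$(2)\Rightarrow(1)$. Here we keep the argument of \cite[Theorem 8.4.8]{Ho} and \cite[Theorem 4.1]{Fu}. It suffices to show that $\widehat{\chi_Nu}$ is negligible near $\xi_0$ when $u=b_\Lambda F$ with $\xi_0\Lambda<0$. Fix a small $Y\in\Lambda$, and let $\xi$ range over a conic neighbourhood of $\xi_0$ on which $Y\xi\leq-c\lvert\xi\rvert$. For $0<s\leq1$ put
\begin{equation*}
X=iY\cdot\nabla_x,\qquad a_s=\sum_{k<N}\frac{(sX)^k\chi_N}{k!},\qquad
I(s)=\int F(x+isY)\,a_s(x)\,e^{-i(x+isY)\xi}\,dx.
\end{equation*}
Then $I(s)\to\widehat{\chi_Nu}(\xi)$ as $s\to0$. As $X$ integrates to zero, we may compute $I'(s)$ by applying $\partial_s-X$ to the integrand. This operator maps the three factors to $-2iY\cdot\bar\partial F$, to $-s^{N-1}X^N\chi_N/(N-1)!$ and to $0$. By \eqref{cutoff} both $a_s$ and $X^N\chi_N/(N-1)!$ are bounded by $C^N$. Thus \eqref{almost} gives
\begin{equation*}
\lvert I(1)\rvert\leq C^{N+1}e^{-c\lvert\xi\rvert},\qquad
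\lvert I'(s)\rvert\leq C^{N+1}\bigl(m_Ns^N+s^{N-1-\mu}\bigr)e^{-cs\lvert\xi\rvert}.
\end{equation*}
Since $\int_0^\infty s^ke^{-cs\lvert\xi\rvert}ds=k!(c\lvert\xi\rvert)^{-k-1}$, the sequence $\widehat{\chi_Nu}$ is negligible.
\end{proof}

\section{Microlocal elliptic regularity}\label{sec:elliptic}

Consider two vector bundles of class $\{\M\}$ and of the same rank $\nu$ over a manifold of class $\{\M\}$. Let $P$ be a differential operator of order $d$ between them with coefficients of class $\{\M\}$. Locally $P=\sum_{\lvert\alpha\rvert\leq d}p_\alpha(x)D^\alpha$, with $D=-i\partial$ and $\nu\times\nu$ matrices $p_\alpha$. The set $\Char P$ consists of the points $(x,\xi)$, $\xi\neq0$, at which $\sigma(x,\xi)=\sum_{\lvert\alpha\rvert=d}p_\alpha(x)\xi^\alpha$ is not invertible.

In \cite[Theorem 6.1]{Fu} the next result is proved under the additional assumption of moderate growth, $M_{j+k}\leq C^{j+k+1}M_jM_k$. We start from the same identity as \cite[Theorem 8.6.1]{Ho}, but do not sum a series.

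\begin{Thm}\label{Elliptic}
For every regular $\M$ and every distributional section $u$ we have
\begin{equation*}
\WF_\M u\subseteq\WF_\M Pu\cup\Char P.
\end{equation*}
\end{Thm}
\begin{proof}
By Remark \ref{Manifold} we may take $u\in\D'(\Omega,\C^\nu)$. Let $(x_0,\xi_0)\notin\WF_\M Pu\cup\Char P$. Choose $K$ and $\Gamma$ such that $\sigma$ is invertible on $K\times\Gamma$ and Corollary \ref{TestId} applies to each component of $Pu$. We increase $\mu$ so that $u$ has order at most $\mu$ near $K$. Fix $N\geq\mu$, $r=AL_N$ with $A$ large, and $\xi\in\Gamma$ with $\lambda=\lvert\xi\rvert\geq r$. No constant below depends on $N$ or $\xi$.

The transpose of $P$ satisfies ${}^tP(e^{-ix\xi}g)=e^{-ix\xi}\sum_\alpha(\xi-D)^\alpha({}^tp_\alpha g)$. We insert $g=\lambda^{-d}b^{-1}a$, where $b={}^t\sigma(\cdot,\xi/\lambda)$ and $a\in\D(K)$, and collect powers of $\lambda$. The leading term is $e^{-ix\xi}a$, so
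\begin{equation}\label{identity}
\langle u,e^{-ix\xi}a\rangle=\lambda^{-d}\langle Pu,e^{-ix\xi}b^{-1}a\rangle+\sum_{j=1}^d\lambda^{-j}\langle u,e^{-ix\xi}R_ja\rangle .
\end{equation}
Here $R_ja$ is a linear combination, with bounded constant coefficients, of the terms $D^\beta({}^tp_\alpha b^{-1}a)$ with $\lvert\beta\rvert\leq j$. By Lemma \ref{Mult}, $\lVert b^{-1}a\rVert_{k,r}\leq C\lVert a\rVert_{k,r}$ and $\lVert R_ja\rVert_{k-j,r}\leq Cr^j\lVert a\rVert_{k,r}$ for $j\leq k\leq N$. Put
\begin{equation*}
S_k=\lambda^{-2\mu-d}\Bigl(\frac\lambda r\Bigr)^k\sup\bigl\{\lvert\langle u,e^{-ix\xi}a\rangle\rvert:a\in\D(K),\ \lVert a\rVert_{k,r}\leq1\bigr\}.
\end{equation*}
For $k\geq\mu$ the supremum is at most $C\lambda^\mu$, so $S_k\leq C$ for $\mu\leq k<\mu+d$. For $\mu+d\leq k\leq N$, \eqref{identity} and \eqref{main} give
\begin{equation*}
S_k\leq C^{k+1}+C(S_{k-1}+\dots+S_{k-d}).
\end{equation*}
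By induction $S_k\leq((d+1)C)^{k+1}$. Taking $k=N$ and for $a$ the product of $\chi_N$ with a basis vector, we conclude that each component of $\widehat{\chi_Nu}$ is negligible on $\Gamma$. Hence $(x_0,\xi_0)\notin\WF_\M u$.
\end{proof}

\begin{Rem}
The sequence $M_k=k!\,2^{k(k-1)}$ is regular but does not have moderate growth. For such sequences Theorem \ref{Elliptic} appears to be new. It was known for real-analytic coefficients \cite{Ho71}; compare also the local results for elliptic systems in \cite{FuKN}. Moderate growth enters the quasianalytic Holmgren theorem of \cite[section 7]{Fu} only through elliptic regularity, so it can be dropped there as well.
\end{Rem}

\begin{thebibliography}{10}

\bibitem{AJO}
A.~A. Albanese, D.~Jornet, and A.~Oliaro.
Quasianalytic wave front sets for solutions of linear partial differential operators.
{\em Integral Equations Operator Theory}, 66(2):153--181, 2010.

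\bibitem{BH}
S.~Berhanu and J.~Hounie.
A class of FBI transforms.
{\em Comm. Partial Differential Equations}, 37(1):38--57, 2012.

\bibitem{Bo}
J.~M. Bony.
\'Equivalence des diverses notions de spectre singulier analytique.
{\em S\'eminaire Goulaouic-Schwartz (1976/1977)}, Exp. No.~3. \'Ecole Polytech., Palaiseau, 1977.

\bibitem{CF}
P.~D. Cordaro and S.~F\"urd\"os.
The M\'etivier inequality and ultradifferentiable hypoellipticity.
arXiv:2303.14507.

\bibitem{Dy}
E.~M. Dyn'kin.
Pseudoanalytic extension of smooth functions. The uniform scale.
{\em Amer. Math. Soc. Transl. Ser. 2}, 115:33--58, 1980.

\bibitem{Fu}
S.~F\"urd\"os.
Geometric microlocal analysis in Denjoy-Carleman classes.
{\em Pacific J. Math.}, 307(2):303--351, 2020. Theorem numbers refer to arXiv:1805.11320.

\bibitem{FuKN}
S.~F\"urd\"os.
The Kotake-Narasimhan theorem in general ultradifferentiable classes.
arXiv:2212.11905.

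\bibitem{FNRS}
S.~F\"urd\"os, D.~N. Nenning, A.~Rainer, and G.~Schindl.
Almost analytic extensions of ultradifferentiable functions with applications to microlocal analysis.
{\em J. Math. Anal. Appl.}, 481:123451, 2020. arXiv:1904.07634.

\bibitem{HM}
G.~Hoepfner and R.~Medrado.
The FBI transforms and their use in microlocal analysis.
{\em J. Funct. Anal.}, 275:1208--1258, 2018.

\bibitem{Ho71}
L.~H\"ormander.
Uniqueness theorems and wave front sets for solutions of linear differential equations with analytic coefficients.
{\em Comm. Pure Appl. Math.}, 24:671--704, 1971.

\bibitem{Ho}
L.~H\"ormander.
{\em The analysis of linear partial differential operators. I}.
Second edition, Springer-Verlag, Berlin, 1990.

\end{thebibliography}
\end{document}
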